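\documentclass[a4paper,11pt]{article}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}\newcommand{\lam}{\lambda}\newcommand{\pa}{\partial}
\newcommand{\ri}{{\rm i}}\newcommand{\er}{{\rm e}}
\newcommand{\CU}{\mathcal U}\newcommand{\CO}{\mathcal O}
\newcommand{\spr}[1]{\langle #1\rangle}
\newcommand{\uh}{\hat u}\newcommand{\Lh}{\hat L}
\newcommand{\lne}{|\ln\eps|}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{Validity and failure of cubic amplitude systems on quasi-lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

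\begin{abstract}
Cubic amplitude systems for Turing bifurcations are computed in the same way on lattices and on quasi-lattices. We show that their validity differs. For the Swift--Hohenberg (SH) equation and for reaction--diffusion systems with any number of components, on the 8-fold, 10-fold, icosahedral and further quasi-lattices, the usual error estimate holds on the natural time scale $\eps^{-2}$ if and only if one quadratic coefficient vanishes. This coefficient does not occur in the amplitude system. If it is nonzero, then on the 8-fold quasi-lattice the sharp time of validity for analytic initial data is $\eps^{-3/2}$. For the SH equation started exactly on the ansatz it is $\eps^{-3/2}\lne$, outside a set of cubic coefficients whose measure tends to zero. We first review the amplitude formalism, then prove the general results, and finally treat 2D and 3D examples.
\end{abstract}

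\section{Introduction}
Near a Turing bifurcation, the amplitudes of a finite set $K$ of critical modes are expected to follow a system of ODEs, the amplitude equations (AEs). The tool {\tt ampsys} of Uecker and Wetzel \cite{UW19} computes the AEs to third order for any given $K$. If $K$ generates a periodic lattice, then center manifold theory links the output to the PDE. If $K$ generates a dense quasi-lattice, such as the 8-fold one in \cite[Fig.~1(c)]{UW19}, then the computation is unchanged, but its justification is left aside in \cite[Remark 1.1]{UW19} as a small divisor problem. Here we determine whether, and for how long, these AEs are valid.

We consider the two main classes of problems from \cite{UW19}, for $x\in\R^d$, $d=2,3$. These are the SH equation
\begin{equation}\label{sh}
\pa_tu=-(1+\Delta)^2u+\lam u+c_2u^2+c_3u^3,
\end{equation}
and reaction--diffusion (RD) systems
\begin{equation}\label{rd}
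\pa_tu=D\Delta u+f(u,\lam),\qquad u\in\R^n.
\end{equation}
Let $\eps$ be the size of the pattern and $\lam=\CO(\eps^2)$. The answer depends on
\begin{itemize}
\item the quadratic coefficient $q$ of the AEs on the \emph{hexagonal} lattice, called $c_{21}$ in \cite{UW19}, although $K$ contains no hexagon;
\item a Diophantine exponent $\tau$ of the quasi-lattice, with $\tau=1$ in the 8-fold case.
\end{itemize}
Under the hypotheses stated in \S\ref{res} we obtain the following.
\begin{itemize}
\item If $q=0$, then the AEs are valid for $t\le T_0/\eps^2$, without any Diophantine condition.
\item If $q\ne0$, then for analytic data they are valid for times of order $\eps^{-1-1/(2\tau)}$, and not longer. In 2D a mode outside $K$ then reaches the size of the pattern, while the AEs predict almost no change.
\item For \eqref{sh} the failure needs no perturbation of the data. The nonlinearity generates the unstable modes, and the time of failure is longer only by a factor $\lne$.
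\end{itemize}

Earlier rigorous work on quasipatterns mostly concerns steady states. Following the numerical evidence for divergence in \cite{RR03}, Gevrey bounds for the formal series were proved in \cite{IR10}, and exact steady solutions were constructed by Nash--Moser methods in \cite{BIS17,IR22}. Time dependent quasiperiodic solutions are constructed in \cite{MRRZ}, with mean square bounds for the cubic SH equation, but they are not compared with AEs. See \cite{ER01} for a formal sideband analysis. We know of no earlier result that gives the time of validity of AEs on a quasi-lattice for $q\neq0$.

\begin{remark}\label{credit}
The instability behind our results is the classical one of stripes towards hexagons \cite{Hoy06}. That unstable quadratic resonances can invalidate an amplitude equation is known for the NLS approximation \cite{Sch05,SSZ15}, and the use of a shrinking strip of analyticity against them follows \cite{DHSZ16}. In our setting the resonances need not lie in the spectrum of the solution. They are approached by wave vectors of high order, and this produces the fractional time scale. We also use the splitting into critical and damped modes \cite{SU17}, clusters of small divisors as in \cite{BIS17}, logarithmic convexity \cite{AN67}, positivity of Fourier coefficients as in \cite{MS01}, and the two-constants argument of potential theory \cite{Ran95}.
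\end{remark}

\paragraph{Setup:} Throughout, $K=-K$ is a finite set of unit vectors, and $\Lambda$ is the set of their integer combinations. We assume that $K$ contains all unit vectors of $\Lambda$, and that there are no quadratic resonances, i.e., $(K+K)\cap K=\emptyset$. The \emph{order} $\ell(k)$ of $k\in\Lambda$ is the least number of elements of $K$ with sum $k$, and $\omega(k)=\bigl||k|-1\bigr|$. Solutions are mild solutions in the Wiener algebra of functions
\[
u(x)=\sum_{k\in\Lambda}\uh_k\er^{\ri k\cdot x},\qquad \|u\|:=\sum_k|\uh_k|<\infty .
\]
Thus $|\uh_k|\le\|u\|_\infty\le\|u\|$. We always take $\eps>0$ sufficiently small. Positive constants $c,C$ may change from line to line, and do not depend on $\eps$ or on the parameter $\sigma$ below.

\section{Amplitude systems on quasi-lattices}

\subsection{The quadratic-cubic Swift--Hohenberg equation}
Let $d=2$, $\lam=\tilde\lam\eps^2$ with $\tilde\lam\in\R$ fixed, and $T=\eps^2t$. The ansatz $u=\eps\sum_{e\in K}A_e(T)\er^{\ri e\cdot x}+\CO(\eps^2)$, $A_{-e}=\overline{A_e}$, leads to
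\[
\pa_TA_e=A_e\Bigl(\tilde\lam+\bigl(3c_3+\tfrac{38}9c_2^2\bigr)|A_e|^2+\sum_{e'}c_{ee'}|A_{e'}|^2\Bigr).
\]
The sum contains one vector from each pair $\pm e'\ne\pm e$, and
\[
c_{ee'}=6c_3+4c_2^2\bigl(1+(1+2e\cdot e')^{-2}+(1-2e\cdot e')^{-2}\bigr).
\]
No small divisor appears here. However, if $\Lambda$ is dense, then there are $p\in\Lambda$ such that $p$ and $p+e$ are both close to the unit circle. To leading order their modes obey
\[
\pa_t\begin{pmatrix}\uh_p\\ \uh_{p+e}\end{pmatrix}=
\begin{pmatrix}-(1-|p|^2)^2&2c_2\eps\overline{A_e}\\ 2c_2\eps A_e&-(1-|p+e|^2)^2\end{pmatrix}
\begin{pmatrix}\uh_p\\ \uh_{p+e}\end{pmatrix}.
\]
If $\omega(p),\omega(p+e)\le c\sqrt\eps$, then they grow at a rate of order $\eps$. In the 8-fold case this first occurs at order $\ell(p)\sim\eps^{-1/2}$. An initial size $\er^{-\sigma\ell(p)}$ then suggests failure at $t\sim\sigma\eps^{-3/2}$. This computation is only motivation, and the proofs follow in \S\ref{val}--\S\ref{exa}.

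\subsection{General systems}
After shifting the homogeneous state to $0$ and scaling the critical wave number to $1$, both \eqref{sh} and \eqref{rd} have the form
\begin{equation}\label{gen}
\pa_tu=Lu+F(u,\lam).
\end{equation}
Here $L$ has a smooth real symbol $\Lh(|k|)$. We assume that $F$ is real analytic near $(0,0)$, with $F(0,\lam)=0$ and $F(u,0)=B(u,u)+B_3(u,u,u)+\dots$, where $B$ and $B_3$ are symmetric. We also assume a nondegenerate Turing bifurcation: $0$ is an algebraically simple eigenvalue of $\Lh(1)$, the other eigenvalues have negative real part, and
\begin{equation}\label{tur}
|\er^{t\Lh(s)}|\le C\er^{-c\min\{1,(s-1)^2\}t}\qquad(s,t\ge0).
\end{equation}
For $s$ near $1$ let $\mu(s)$ be the critical eigenvalue, with real eigenvector $\phi(s)$ and adjoint eigenvector $\psi(s)$, $\spr{\phi,\psi}=1$. Then $-C(s-1)^2\le\mu(s)\le-c(s-1)^2$. We set
\[
q=2\spr{B(\phi(1),\phi(1)),\psi(1)},\qquad
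\Psi_1=\sum_{e\in K}A_e(T)\phi(1)\er^{\ri e\cdot x}.
\]
For \eqref{sh} we have $q=2c_2$.

The residual of a function $V$ is $\Res(V)=-\pa_tV+LV+F(V,\tilde\lam\eps^2)$. Let
\[
V_0=\eps\Psi_1+\eps^2\Psi_2+\eps^3\Psi_3,
\]
where $\Psi_j$ depends on $T$ and contains only modes of order at most $j$. The terms of $\Res(V_0)$ are treated as follows.
\begin{itemize}
\item At order $\eps^2$ we need $L\Psi_2=-B(\Psi_1,\Psi_1)$. This is solvable because $K+K$ misses $K$. It fixes $\Psi_2$ up to a term $\sum_e A^{(2)}_e\phi(1)\er^{\ri e\cdot x}$.
\item At order $\eps^3$ the solvability conditions on $K$ are the cubic AEs of \cite{UW19}. We then solve for $\Psi_3$, with zero $\psi(1)$-components on $K$.
\item At order $\eps^4$ the $\psi(1)$-components on $K$ vanish if $A^{(2)}$ solves a linear inhomogeneous ODE. It is linear because $K+K$ misses $K$. We take $A^{(2)}(0)=0$.
\end{itemize}
Hence
\begin{equation}\label{res0}
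\Res(V_0)=\eps^4r_4+\CO(\eps^5),
\end{equation}
where $r_4$ contains only modes of order at most $4$ and has zero $\psi(1)$-components on $K$.

\subsection{Results}\label{res}
We use the following conditions with an exponent $\tau$, which we check for the examples in \S\ref{ari}.
\begin{itemize}
\item[(D1)] $\omega(k)+\omega(k+e)\ge c\,\ell(k)^{-\tau}$ for all $k\in\Lambda\setminus\{0\}$ and $e\in K$.
\item[(D2)] For all small $\delta>0$ and all $|x|\le2$ there is a $k\in\Lambda$ with $|k-x|\le\delta$ and $\ell(k)\le C\delta^{-1/\tau}$.
\item[(D3)] $|k|\ge c\,\ell(k)^{-\tau}$ for all $k\in\Lambda\setminus\{0\}$.
\end{itemize}
The relevant order and time are
\[
N=\eps^{-1/(2\tau)},\qquad t_*=N/\eps=\eps^{-1-1/(2\tau)} .
\]
For $\tau>1/2$ we have $t_*\lne\ll\eps^{-2}$.

Fix a solution $A$ of the cubic AEs on $[0,T_0]$ with $A(0)\ne0$. For $\sigma\ge0$ we consider the real initial data
\[
\CU_\sigma=\Bigl\{\eps\Psi_1(0)+v:\ \sum_k\er^{\sigma\ell(k)}|\hat v_k|\le\eps^3\Bigr\}.
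\]
The \emph{pure data} $u_0=\eps\Psi_1(0)$ belong to every $\CU_\sigma$. The estimate in question is
\begin{equation}\label{est}
\|u(t)-\eps\Psi_1(\eps^2t)\|\le C\eps^2 .
\end{equation}
Below, $\beta>0$ is a sufficiently small constant.

\begin{theorem}[Validity]\label{t1}
The solution of \eqref{gen} exists and satisfies \eqref{est} in each of these cases.
\begin{itemize}
\item[(a)] $q=0$, $u_0\in\CU_0$ and $t\le T_0/\eps^2$.
\item[(b)] (D1) holds with $\tau>1/2$, $0\le\sigma\le\beta\lne$, $u_0\in\CU_\sigma$ and $t\le c\sigma t_*$.
\item[(c)] (D1) holds with $\tau=1/2$, as on every periodic lattice, the data are pure and $t\le T_0/\eps^2$.
\end{itemize}
\end{theorem}

\begin{theorem}[Failure]\label{t2}
Let $q\ne0$ and $1\le\sigma\le\beta\lne$.
\begin{itemize}
\item[(a)] If (D2) holds with $\tau\ge1$, then there are $u_0\in\CU_\sigma$ and $t\le C\sigma t_*$ with $\|u(t)-\eps\Psi_1\|_\infty\ge\eps^{4/3}$.
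\item[(b)] If $d=2$ and (D1)--(D3) hold with $\tau>1/2$, then there are $u_0\in\CU_\sigma$, $t\le C\sigma t_*$ and $p\notin K$ with $|\uh_p(t)|\ge c\eps$.
\end{itemize}
\end{theorem}

Thus Theorem \ref{t1}(b) is sharp in both $\eps$ and $\sigma$. For pure data it gives validity up to $ct_*\lne$, and for the SH equation this is sharp too.

\begin{theorem}[Failure for pure data]\label{t3}
Consider \eqref{sh} with pure data such that $c_2A_e(0)>0$ for all $e\in K$. Let (D2) hold with $\tau>1/2$.
\begin{itemize}
\item[(a)] If $c_3\ge0$, then $\|u(t)\|_\infty$ blows up at a time $t\le Ct_*\lne$.
\item[(b)] Let $d=2$, let also (D1) and (D3) hold, and let $m>0$. There is an $\alpha>0$ such that for all $c_3\in[-m,m]$ outside an $\eps$-dependent set of measure at most $\eps^\alpha$, there are $t\le Ct_*\lne$ and $p\notin K$ with $|\uh_p(t)|\ge c\eps$.
\end{itemize}
\end{theorem}

\section{The error equations and validity}\label{val}

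\subsection{Clusters and weights}
For $0<\delta\le\delta_0$ let $\Sigma_\delta=\{k\in\Lambda:\omega(k)<\delta\}$. Join $k,k'\in\Sigma_\delta$ by an edge if $k-k'\in K$, and call the connected components \emph{clusters}. We take $\delta_0$ so small that the only vectors of order at most $4$ in $\Sigma_{\delta_0}$ are those of $K$. Then each $e\in K$ forms a cluster by itself.

\begin{lemma}\label{clu}
For small $\delta_0$ the clusters have graph diameter at most a constant $R_0$, and hence bounded size.
\end{lemma}
\begin{proof}
Let $S_e=\{x:|x|=|x+e|=1\}$. Since $d\le3$, the set $S_e\cap S_{e'}$ has at most two points for $e\ne e'$. Let $\mathcal F$ be the union of these intersections, and let $j$ be its cardinality. Choose $r>0$ such that $|k|>2r$ for all $k\ne0$ with $\ell(k)\le j$.

By compactness, for small $\delta_0$ every vertex with two distinct neighbors lies within $r$ of $\mathcal F$. A simple path with $j+1$ interior vertices would thus have two of them within $r$ of the same point of $\mathcal F$. Their difference contradicts the choice of $r$. So $R_0=j+1$ works.
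\end{proof}

Let $\bar\ell(k)$ be the maximum of $\ell$ over the $\delta_0$-cluster of $k$, with $\bar\ell(k)=\ell(k)$ for $k\notin\Sigma_{\delta_0}$. We put
\[
\rho(k)=\min\{\bar\ell(k)+R_0,\ 1/\eps\},\qquad \|v\|_\sigma=\sum_k\er^{\sigma\rho(k)}|\hat v_k| .
\]
Since $\ell\le\bar\ell\le\ell+R_0$, we have $\rho(k+k')\le\rho(k)+\rho(k')$. So $\|\cdot\|_\sigma$ is a Banach algebra norm. For fixed $\eps$ it is equivalent to $\|\cdot\|$ and continuous in $\sigma$. For every $\delta\le\delta_0$, the function $\rho$ takes a constant value $\rho_\Gamma$ on each cluster $\Gamma$. Therefore the weight does not amplify the resonant couplings, even for large $\sigma$.

We use $0\le\sigma\le\sigma_0\le\beta_0\lne$. The symbol $\Theta$ stands for quantities $C\er^{C'\sigma_0}$, with $C'$ depending only on $K$, and may change from line to line. We fix $\beta_0$ so small that each $\Theta$ below satisfies
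\begin{equation}\label{theta}
\Theta\le\eps^{-1/10},\qquad\text{and}\qquad \Theta\eps^2t_*\lne\to0\ \text{ if }\tau>1/2 .
\end{equation}

\subsection{The error equations}
Let $V$ satisfy $\|V-\eps\Psi_1\|_\sigma\le\Theta\eps^2$, and let $R=u-V$. As long as $\|R\|_\sigma\le\eps$, Taylor's formula gives
\begin{equation}\label{err}
\pa_tR=LR+2\eps B(\Psi_1,R)+\mathcal N+\Res(V),\qquad
\|\mathcal N\|_\sigma\le(\Theta\eps^2+C\|R\|_\sigma)\|R\|_\sigma .
\end{equation}
Write $\hat R_k=y_k\phi(|k|)+z_k$, where $y_k=\spr{\hat R_k,\psi(|k|)}$ for $k\in\Sigma_\delta$ and $y_k=0$ otherwise. By \eqref{tur} and the spectral gap at $s=1$, we have $|\er^{t\Lh}z_k|\le C\er^{-\gamma t}|z_k|$ with $\gamma=c\delta^2$. We measure $z_k$ in the uniformly equivalent norm $\sup_{t\ge0}\er^{\gamma t}|\er^{t\Lh}z_k|$, in which this holds with $C=1$.

The first two terms of \eqref{err} couple the $y_k$ only within clusters. They do so through the matrices
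\[
(H_\Gamma y)_k=\mu(|k|)y_k+\eps\sum_{k'\in\Gamma,\ k-k'\in K}b_{kk'}A_{k-k'}(\eps^2t)y_{k'},
\]
where
\[
b_{kk'}=2\spr{B(\phi(1),\phi(|k'|)),\psi(|k|)}=q+\CO(\omega_{kk'}),\qquad \omega_{kk'}=\max\{\omega(k),\omega(k')\}.
\]
Let $G_\Gamma$ be the same matrix with $b_{kk'}$ replaced by $q$ and $A$ by $A(0)$. It is Hermitian and independent of $t$, and
\begin{equation}\label{HG}
|H_\Gamma-G_\Gamma|\le C(\eps\delta+\eps^3t).
\end{equation}

Now let $\sigma=\sigma(t)$ with $\sigma'=-\nu\le0$. With the Euclidean norm on each cluster, put
\[
\tilde y_\Gamma=\er^{\sigma\rho_\Gamma}(y_k)_{k\in\Gamma},\qquad
Y=\sum_\Gamma|\tilde y_\Gamma|,\qquad Z=\sum_k\er^{\sigma\rho(k)}|z_k| .
\]
By Lemma \ref{clu}, $Y+Z$ is uniformly equivalent to $\|R\|_\sigma$. Let $\xi_y$ and $\xi_z$ be the corresponding sums for $\Res(V)$. Then \eqref{err} yields
\begin{gather}
\tilde y_\Gamma'=(H_\Gamma-\nu\rho_\Gamma)\tilde y_\Gamma+r_\Gamma,\qquad
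\sum_\Gamma|r_\Gamma|\le\Theta(\eps^2Y+\eps Z)+C(Y+Z)^2+\xi_y,\label{yeq}\\
Z'\le-\gamma Z+\Theta\eps(Y+Z)+C(Y+Z)^2+\xi_z.\label{zeq}
\end{gather}
Differential inequalities for such sums are meant in integrated form. They follow by summing over the absolutely continuous terms.

\begin{lemma}\label{blk}
For each cluster we have ${\rm Re}\spr{H_\Gamma y,y}\le(C\eps^2+g_\Gamma)|y|^2$, and the same for $G_\Gamma$, where
\[
g_\Gamma=C\max_{\text{edges }kk'}\min\{|q|\eps,\ q^2\eps^2/\omega_{kk'}^2\},
\]
and $g_\Gamma=0$ if there is no edge. If (D1) holds with $\tau\ge1/2$, then
\begin{equation}\label{gro}
g_\Gamma\le C\eps\min\{1,(\rho_\Gamma/N)^{2\tau}\}\le C\rho_\Gamma/t_* .
\end{equation}
\end{lemma}
\begin{proof}
The diagonal contributes at most $-c\sum\omega(k)^2|y_k|^2$. An edge, labeled so that $\omega_{kk'}=\omega(k)$, contributes at most $C\eps(|q|+\omega(k))|y_k||y_{k'}|$. For any small $c'>0$ this is bounded by
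\[
c'\omega(k)^2|y_k|^2+C\bigl(\eps^2+q^2\eps^2/\omega(k)^2\bigr)|y_{k'}|^2 .
\]
Alternatively, its $q$-part is bounded by $C|q|\eps|y|^2$. Each vertex lies on at most $|K|$ edges, so the diagonal absorbs the $c'$-terms. This proves the first claim.

If $\rho_\Gamma=1/\eps$, then $\rho_\Gamma\ge N$ and the first inequality in \eqref{gro} is trivial. Otherwise $\ell\le\rho_\Gamma$ on $\Gamma$, and (D1) gives $\eps^2/\omega_{kk'}^2\le C\eps^2\rho_\Gamma^{2\tau}=C\eps(\rho_\Gamma/N)^{2\tau}$. The second inequality follows from $\min\{1,x^{2\tau}\}\le x$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
\begin{proposition}\label{app}
Let $\delta=\delta_0$ and $\sigma(t)=\sigma_0-\nu t\ge0$ on $[0,\bar t]$, where $\eps^2\bar t\le T_0$. Assume that
\[
{\rm Re}\spr{H_\Gamma y,y}\le(C\eps^2+\nu\rho_\Gamma)|y|^2\quad\text{for all }\Gamma .
\]
Assume also that either $\sigma_0=\CO(1)$, or $\tau>1/2$ and $\bar t\le Ct_*\lne$. Then each solution with $u_0\in\CU_{\sigma_0}$ exists on $[0,\bar t]$ and satisfies \eqref{est} and $\|u-\eps\Psi_1\|_{\sigma(t)}\le\Theta\eps^2$.
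\end{proposition}
\begin{proof}
Take $V=V_0$. By \eqref{res0} and the choice of $\delta_0$ we have $\xi_y\le\Theta\eps^5$ and $\xi_z\le\Theta\eps^4$. Also $Y(0)\le\Theta\eps^3$ and $Z(0)\le\Theta\eps^2$. As long as $Y\le\eps^{5/2}$ and $Z\le\eps^{3/2}$, \eqref{yeq} and \eqref{zeq} give
\[
Y'\le\Theta(\eps^2Y+\eps Z+\eps^5),\qquad Z'\le-\tfrac\gamma2Z+\Theta(\eps Y+\eps^4).
\]
Put $W=Y+\Theta_1\eps Z$, where $\Theta_1$ is $2/\gamma$ times the $\Theta$ of the first inequality. Then $W'\le\Theta(\eps^2W+\eps^5)$ and $W(0)\le\Theta\eps^3$. Since $\Theta\eps^2\bar t$ is bounded, Gronwall's inequality gives $Y\le\Theta\eps^3$. The inequality for $Z$ then gives $Z\le\Theta\eps^2$. By \eqref{theta} these bounds improve the assumed ones, so they hold on $[0,\bar t]$.

Finally, use the inequality for $Z$ with $\sigma=0$, where $\Theta$ is a constant. It bounds the unweighted $Z$ by $C\eps^2$. Together with $Y\le\Theta\eps^3$ this proves \eqref{est}.
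\end{proof}

By Lemma \ref{blk}, Theorem \ref{t1} now follows with these choices:
\begin{itemize}
\item in (a), $\sigma_0=\nu=0$;
\item in (b), $\sigma_0=\sigma$, $\nu=C/t_*$ and $\beta\le\beta_0$;
\item in (c), where $t_*=\eps^{-2}$, $\nu=C\eps^2$ and $\sigma_0=CT_0$.\qed
\end{itemize}

\section{Failure}\label{fai}

\subsection{An unstable mode}\label{ums}
Assume $q\ne0$ and (D2), and let $\delta\ge\eps^{1/3}$. Choose $e$ with $A_e(0)\ne0$, and put $g=|qA_e(0)|/6$. Applying (D2) to a point of $S_e$ gives, for each fixed $c_0>0$, a vector $p$ with
\begin{equation}\label{pee}
\omega(p),\ \omega(p+e)\le c_0\sqrt\eps,\qquad \ell(p)\le CN .
\end{equation}
Let $\Gamma$ be the cluster of $p$, and test $G=\bigoplus G_{\Gamma'}$ with vectors supported on $\{p,p+e\}$. This shows that $G_\Gamma$ has an eigenvalue at least $(6g-Cc_0^2)\eps$, which is at least $3g\eps$ for small $c_0$.

The operator $G$ commutes with $(y_k)\mapsto(\overline{y_{-k}})$. So this eigenvalue has a unit eigenvector $v$, supported on $\Gamma\cup(-\Gamma)$, with $v_{-k}=\overline{v_k}$. We define the real perturbation
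\begin{equation}\label{per}
w_0=h\sum_kv_k\phi(|k|)\er^{\ri k\cdot x},\qquad h=c\,\eps^3\er^{-\sigma(\ell(p)+R_0)} .
\end{equation}
Then $\eps\Psi_1(0)+w_0\in\CU_\sigma$, and $|\ln h|\le C\sigma N$ for $\sigma\ge1$.

\subsection{Proof of Theorem \ref{t2}(a)}
Let $\delta=\eps^{1/3}$ and $t_1=2|\ln h|/(g\eps)$. Then $t_1\le C\sigma t_*\le C\eps^{-3/2}\lne$. Let $u$ and $\tilde u$ be the solutions with data $\eps\Psi_1(0)+w_0$ and $\eps\Psi_1(0)$. Suppose that both stay within $\eps^{4/3}$ of $\eps\Psi_1$ in $L^\infty$, as long as they exist in $[0,t_1]$.

Then they exist on all of $[0,t_1]$. Indeed, viewed as functions on the torus dual to $\Lambda$, the data are smooth. Moser's estimate $\|F(u)\|_{H^s}\le C(\|u\|_\infty)\|u\|_{H^s}$ propagates their Sobolev norms, which control $\|u\|$ for large $s$.

The difference $w=u-\tilde u$ solves $\pa_tw=Lw+2\eps B(\Psi_1,w)+E(x,t)w$ with $|E|\le C\eps^{4/3}$. Split $w$ into $y$ and $z$ as before, but now use unweighted $\ell^2$ norms. Parseval's identity and \eqref{HG} give
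\[
y'=Gy+r,\qquad |r|\le C\eps^{4/3}|y|+C\eps|z|,\qquad |z|'\le-c\eps^{2/3}|z|+C\eps|y| ,
\]
and $z(0)=0$. As long as $|y|$ is nondecreasing, we get $|z|\le C\eps^{1/3}|y|$ and hence $|r|\le C\eps^{4/3}|y|$. The Rayleigh quotient $\theta=\spr{Gy,y}/|y|^2$ then satisfies
\[
\theta'=\frac{2|(G-\theta)y|^2+2\,{\rm Re}\spr{(G-\theta)y,r}}{|y|^2}\ge-\frac{|r|^2}{2|y|^2}\ge-C\eps^{8/3}.
\]
We have $\theta(0)\ge3g\eps$ and $\eps^{8/3}t_1=o(\eps)$. So $\theta\ge2g\eps$ and $(\ln|y|)'\ge g\eps$, and by continuity this persists on $[0,t_1]$. Thus $|y(t_1)|\ge h\er^{g\eps t_1}>1$, which contradicts $|y|\le C\eps^{4/3}$.\qed

\subsection{Growth to the size of the pattern}
To follow the instability up to size $\eps$ we need a spectral gap. The operator $G$ need not have one, but in 2D the weight creates it.

\begin{lemma}\label{esc}
Let $d=2$, let (D3) hold with $\tau>1/2$, and let $\delta=\eps^{1/8}$ and $\sigma_0=\beta_0\lne$. Fix $g,\nu_0>0$, put $\nu=\nu_0/t_*$, and let $\nu t_2\le\sigma_0$. Let $V$ be real, with
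\[
\|V-\eps\Psi_1\|_{\nu t_2}\le\Theta\eps^2,\qquad\|\Res(V)\|_{\nu t_2}\le\xi\le\eps^{10}\qquad\text{on }[0,t_2].
\]
Assume one of the following for $R=u-V$.
\begin{itemize}
\item[(i)] $\xi=0$ and $R(0)=w_0$ as in \eqref{per}, where $v$ is an eigenvector of $G-\nu\rho$ with eigenvalue at least $2g\eps$. Moreover, $t_2>2|\ln h|/(g\eps)$.
\item[(ii)] $\xi>0$, $R(0)=0$ and $t_2=26t_1$, where $t_1=|\ln\xi|/(12g\eps)$. Moreover, $\|R(t)\|>\xi^{1/2}$ for some $t\le t_1$.
\end{itemize}
Then $|\uh_p(s)|\ge c\eps$ for some $s\le t_2$ and $p\notin K$.
\end{lemma}

\begin{proof}
\emph{Step 1: the gap.} Suppose $G_\Gamma-\nu\rho_\Gamma$ has an eigenvalue at least $g\eps$. By Lemma \ref{blk}, $\rho_\Gamma\le CN$, and $\Gamma$ has an edge with $\omega_{kk'}\le C\sqrt\eps$. The circles $|x|=1$ and $|x+e|=1$ meet transversally. So $\Gamma$ contains a vector of order at most $CN$ within $C\sqrt\eps$ of the finite set $\bigcup_eS_e$. By (D3), distinct vectors of order at most $CN$ are at least $c\sqrt\eps$ apart. Hence there are at most $J$ such eigenvalues in total, with $J$ independent of $\eps$.

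Put $b=g/(J+1)$. Then some interval $(a\eps,(a+b)\eps)\subset(g\eps,2g\eps)$ contains no eigenvalue of $G-\nu\rho$. Let $P$ be the orthogonal projection belonging to the eigenvalues above this interval, and put
\[
U=\sum_\Gamma|P\tilde y_\Gamma|,\qquad S=\sum_\Gamma|(1-P)\tilde y_\Gamma|+\sqrt\eps\,Z,\qquad X=U-S .
\]

\emph{Step 2: a cone.} Let $\eta>0$ be a small constant. Call $s\in[0,t_2]$ \emph{admissible} if $u$ exists on $[0,s]$ and
\[
\|R(t)\|_{\nu(s-t)}\le\eta\eps\qquad(0\le t\le s).
\]
The admissible $s$ form a closed interval containing $0$. From now on $s$ is its right endpoint, and $\sigma(t)=\nu(s-t)$. If $s<t_2$, then by continuity and local existence there is a time $t^\circ\le s$ with $\|R(t^\circ)\|_{\sigma(t^\circ)}=\eta\eps$.

On $[0,s]$ we have $\gamma=c\eps^{1/4}$, and $H_\Gamma-G_\Gamma=o(\eps)$ by \eqref{HG}. So \eqref{theta}, \eqref{yeq} and \eqref{zeq} give, with $\eta'=C\eta+o(1)$,
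\begin{align}
Z'&\le-c\eps^{1/4}Z+C\eps^{9/10}Y+C\xi,\label{Z2}\\
U'&\ge(a+b)\eps U-\eta'\eps Y-C\eps^{9/10}Z-C\xi,\label{U2}\\
S'&\le a\eps S+\eta'\eps Y-c\eps^{3/4}Z+C\xi.\label{S2}
\end{align}
Here $Y\le U+S$. We choose $\eta$ such that $4\eta'\le b$.

If $X\ge0$, then $Y\le2U$, and subtracting \eqref{S2} from \eqref{U2} gives $X'\ge a\eps X-C_1\xi$, with $C_1\ge1$. Put $X_0=2C_1\xi/(g\eps)$. It follows that
\begin{equation}\label{cone}
\text{once }X\ge X_0\text{ and }X>0,\text{ we have }X'\ge g\eps X/2\text{ up to time }s .
\end{equation}

\emph{Step 3: $s<t_2$, and the cone \eqref{cone} is entered by time $t^\circ$.} In case (i) we have $S(0)=0$ and $X(0)\ge h$. So $h\er^{g\eps s/2}\le X(s)\le1$, which gives $s<t_2$.

In case (ii), suppose that $X<X_0$ on $[0,t]$, where $t\le\min\{t_1,s\}$. Then $Y\le2S+X_0$, and \eqref{S2} gives $S'\le3g\eps S+C\xi$. Therefore
\[
\|R(t)\|_{\sigma(t)}\le C\eps^{-3/2}\xi\,\er^{3g\eps t_1}=C\eps^{-3/2}\xi^{3/4}<\xi^{1/2}.
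\]
If $s<t_1$, this shows that the cone is entered by time $t^\circ$. If $s\ge t_1$, then by the hypothesis in (ii) it is entered by time $t_1$. Since $X_0\ge\xi$ and $X\le1$, \eqref{cone} then yields
\[
s\le t_1+2|\ln\xi|/(g\eps)=25t_1<t_2 .
\]
The cone is again entered by time $t^\circ$. For $t^\circ\ge t_1$ this is clear, and for $t^\circ<t_1$ it follows from the bound above.

\emph{Step 4: a single mode.} In both cases $Z(0)=0$, so \eqref{Z2} gives $Z\le\eps^{3/2}$ on $[0,s]$. Hence $U(t^\circ)\ge Y(t^\circ)/2\ge c\eta\eps$. By \eqref{U2}, with $Y\le2U$, the function $U$ does not decrease after $t^\circ$.

At $t=s$ the weight equals $1$, and $U$ involves a bounded number of modes, none of which lies in $K$. So $|\hat R_p(s)|\ge c\eps$ for some $p\notin K$. Since $|\hat V_p|\le\Theta\eps^2$, the lemma follows.
\end{proof}

\paragraph{Proof of Theorem \ref{t2}(b).}
Let $V$ be the solution with pure data, so that $\xi=0$. Proposition \ref{app} with $\sigma_0=\beta_0\lne$ gives $\|V-\eps\Psi_1\|_{\sigma_0/2}\le\Theta\eps^2$ for $t\le ct_*\lne$. Take $g$, $p$ and $w_0$ from \S\ref{ums}. Since $\rho(p)\le CN$, we can fix $\nu_0$ with $\nu\rho(p)\le g\eps$.

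Let $t_2=3|\ln h|/(g\eps)\le C\sigma t_*$. For $\sigma\le\beta\lne$ with $\beta$ small, we have $t_2\le ct_*\lne$ and $\nu t_2\le\sigma_0/2$. So Lemma \ref{esc}(i) applies to $u_0=\eps\Psi_1(0)+w_0$.\qed

\section{The examples}\label{exa}

\subsection{The quasi-lattices}\label{ari}

\subsubsection{2D}
Let $K$ be the set of $Q$-th roots of unity in $\C=\R^2$, where $Q\ge8$ is even and not divisible by $3$. Then there are no quadratic resonances, and $\Lambda=\Z[\zeta]$ with $\zeta=\er^{2\pi\ri/Q}$. If $k\in\Lambda$ has modulus $1$, then so do all its conjugates, and $k\in K$ by Kronecker's theorem.

\begin{proposition}
(D2) and (D3) hold with $\tau=\varphi(Q)/2-1$, where $\varphi$ is Euler's function. If $Q$ is a power of $2$, then (D1) holds with the same $\tau$.
\end{proposition}
\begin{proof}
The complex embeddings $k\mapsto(k,k^{(1)},\dots,k^{(\tau)})$ map $\Lambda$ onto a lattice in $\C^{\tau+1}$, and $\ell(k)$ is comparable to the norm of the image. For $k\ne0$ we have $|k|\prod_j|k^{(j)}|\ge1$. This gives (D3), as in \cite{IR10}.

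By Dirichlet's unit theorem, for each small $\delta$ there is a unit $\kappa$ with $|\kappa|\asymp\delta$ and $|\kappa^{(j)}|\asymp\delta^{-1/\tau}$ for all $j$. Choose $k_0\in\Lambda$ whose image lies within a bounded distance of $(x/\kappa,0,\dots,0)$. Then $k=\kappa k_0$ satisfies $|k-x|\le C\delta$ and $\ell(k)\le C\delta^{-1/\tau}$, which gives (D2).

For (D1) consider the real algebraic integer
\[
|k+e|^2-|k|^2=1+k\bar e+\bar ke .
\]
If $Q$ is a power of $2$, then $\Z[\zeta]/(1-\zeta)$ is the field with two elements, and conjugation acts trivially on it. So this integer is congruent to $1$, and hence nonzero. Its $\tau$ other conjugates are $\CO(\ell(k))$, so its modulus is at least $c\,\ell(k)^{-\tau}$. When $\omega(k)+\omega(k+e)\le1$, its modulus is also at most $C(\omega(k)+\omega(k+e))$.
\end{proof}

\subsubsection{3D}
Let $K=\{\pm e_1,\dots,\pm e_6\}$ be the vertices of the icosahedron. Then $e_i\cdot e_j=\pm1/\sqrt5$ for $i\ne j$, so there are no quadratic resonances. The Gram matrix is $I+M/\sqrt5$, with $M$ an integer matrix, and $M^2=5I$. For $k=\sum m_ie_i$ we have $|k|^2=|m|^2+\spr{Mm,m}/\sqrt5$. Hence $\Lambda\cong\Z^6$, and $|k|=1$ only for $k\in K$.

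Conditions (D1) and (D2) hold with $\tau=1$. Indeed,
\[
|k+e_i|^2-|k|^2=(1+2m_i)+2(Mm)_i/\sqrt5
\]
is nonzero, and so has modulus at least $c/\ell(k)$. The same holds for $-e_i$, which gives (D1). Up to a constant factor, $k$ is the projection of $m$ to the $\sqrt5$-eigenspace of $M$. The unimodular matrix $M-2I$ scales this space by $\sqrt5-2$ and its complement by $-(\sqrt5+2)$. Using its powers in place of the unit $\kappa$ gives (D2).

\medskip
On all these 2D and 3D quasi-lattices $\tau\ge1$. So Theorems \ref{t1}(a) and \ref{t2}(a) give the criterion from the abstract: \emph{for any fixed $\sigma\ge1$, \eqref{est} holds on $[0,T_0/\eps^2]$ for all $u_0\in\CU_\sigma$ and all small $\eps$ if and only if $q=0$.} Table \ref{tab} lists the time scales.

\begin{table}[ht]\centering
\caption{Time of validity of \eqref{est} for $q\ne0$ and data in $\CU_\sigma$, with $\sigma\ge1$ fixed.}\label{tab}
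\begin{tabular}{|l|c|l|}\hline
quasi-lattice&$t_*$&status\\\hline
8-fold&$\eps^{-3/2}$&sharp, error reaches $c\eps$\\
$Q$-fold, $Q=16,32,\dots$&$\eps^{-1-2/(Q-4)}$&sharp, error reaches $c\eps$\\
icosahedral&$\eps^{-3/2}$&sharp, error reaches $\eps^{4/3}$\\
$Q$-fold, $Q=10,14,20,\dots$&$\eps^{-1-1/(\varphi(Q)-2)}$&upper bound, error reaches $\eps^{4/3}$\\\hline
\end{tabular}
\end{table}

\subsection{The Swift--Hohenberg equation}
We now prove Theorem \ref{t3}. Replacing $u$ by $-u$ if necessary, we assume $c_2>0$ and $A_e(0)>0$.

\subsubsection{Nonnegative cubic coefficient}
For $c_3\ge0$, Picard iteration shows that all $\uh_k(t)$ are nonnegative. Thus $\|u\|=u(0,t)=\|u\|_\infty$, and we may drop terms in the equations for the $\uh_k$. Suppose the solution exists up to the times considered below, all of which are less than $\eps^{-2}$. For $e\in K$ we have $\uh_e(t)\ge\eps A_e(0)\er^{\lam t}$, so $c_2\uh_e\ge a\eps$ for a constant $a>0$. Hence
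\begin{equation}\label{pos}
\uh_{k+e}'\ge-\bigl((1-|k+e|^2)^2+|\lam|\bigr)\uh_{k+e}+a\eps\uh_k\qquad(k\in\Lambda,\ e\in K).
\end{equation}
Choose $p$ and $e$ as in \eqref{pee}, with $c_0$ so small that the damping in \eqref{pos} is at most $a\eps/2$ at $p$ and at $p+e$.

Let $l=\ell(p)$, and let $k_1\in K,k_2,\dots,k_l=p$ be a path with steps in $K$. Along it the damping is at most $Cl^4$. Integrating \eqref{pos} over time intervals of length one gives, by induction,
\[
\uh_{k_j}(t)\ge(c\eps/l^4)^j\qquad(t\ge j).
\]
As $l\le CN\le C/\eps$, we obtain $\uh_p(l)\ge\eps^{CN}$.

Applying \eqref{pos} with $e$ and with $-e$, the sum $w=\uh_p+\uh_{p+e}$ satisfies $w'\ge a\eps w/2$. So $w\ge1/\eps$ after a time $CN\lne/\eps=Ct_*\lne$. From then on
\[
\uh_0'\ge-2\uh_0+c_2(\uh_0^2+w^2/2)\ge\tfrac12c_2\uh_0^2+1,
\]
where $\uh_0$ is the mean. It blows up after a further bounded time, which proves (a).

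\subsubsection{General cubic coefficient}
For $c_3<0$ the contributions to $\uh_p$ have both signs and might cancel. We exclude this for most $c_3$ by analytic continuation from $c_3=0$. By (a), fix $t_1=C_2t_*\lne$ larger than the blow-up time for $c_3=0$. Put $t_2=26t_1$ and $\sigma_0=\beta_0\lne$.

\emph{Step 1: a reference solution.} For a small constant $\vartheta>0$, let $\Pi$ be the projection onto the modes with $\rho(k)>\vartheta N$. Let $V$ solve \eqref{sh} with pure data and with the additional term $-C_3\eps\Pi V$ on the right hand side. We allow complex $c_3$ with $|c_3|\le\eps^{-\beta_0}$.

The proof of Proposition \ref{app} applies to $V$, for these reasons.
\begin{itemize}
\item We have $\Pi V_0=0$. The new term only adds damping to $z$, and replaces $H_\Gamma$ by $H_\Gamma-C_3\eps$ if $\rho_\Gamma>\vartheta N$.
\item For large $C_3$, \eqref{gro} shows that the modified blocks satisfy the hypothesis with $\nu=C\vartheta^{2\tau-1}/t_*$. Since $\tau>1/2$, we can fix $\vartheta$ such that $\nu t_2\le\sigma_0/2$.
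\item For complex $c_3$ we treat $A_e$ and $A_{-e}$ as independent variables. Powers of $|c_3|\le\er^{\sigma_0}$ are absorbed in $\Theta$. By \eqref{theta}, $A$ stays bounded on $[0,\eps^2t_2]$, and Lemma \ref{blk} uses nothing else about $A$.
\end{itemize}
So $V$ exists on $[0,t_2]$, and $\|V-\eps\Psi_1\|_{\sigma_0/2}\le\Theta\eps^2$. Its residual in \eqref{sh} is $C_3\eps\Pi V$, and therefore
\[
\|\Res(V)\|_{\sigma_0/4}\le\xi:=\er^{-\sigma_0\vartheta N/4}.
\]

Let $R=u-V$, and let $E$ be the closed set of $c_3\in[-m,m]$ for which $u$ exists on $[0,t_1]$ with $\|R\|\le\xi^{1/2}$. Both
\[
g=|\ln\xi|/(12\eps t_1)\qquad\text{and}\qquad\nu_0=\sigma_0t_*/(4t_2)
\]
are positive constants. Thus Lemma \ref{esc}(ii) gives the assertion of (b) for all $c_3\in[-m,m]\setminus E$. It remains to bound the measure $|E|$.

\emph{Step 2: the exceptional set.} For $|c_3|\le\eps^{-\beta_0}$, and as long as $\|R\|\le\eps$, we have
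\begin{equation}\label{crude}
\|R\|'\le C_4\eps\|R\|+\xi .
\end{equation}
Put
\[
\Delta t=\frac{|\ln\xi|}{16C_4\eps},\qquad J=\lceil t_1/\Delta t\rceil,\qquad r_j=\eps^{-\beta_04^{-j}},\qquad\alpha=\beta_04^{-J}.
\]
The number $J$ does not depend on $\eps$. Suppose that $|E|\ge\eps^\alpha$. We claim that, for $0\le j\le J$ and $|c_3|\le r_j$, the solution $u$ exists up to the time $\min\{j\Delta t,t_1\}$, and that $\|R\|\le\xi^{3/8}$ at this time.

For $j=0$ this holds since $R(0)=0$. Assume it for some $j<J$. By \eqref{crude}, for $|c_3|\le r:=r_j$ the solution exists up to the next of these times, where
\[
\|R\|\le\bigl(\xi^{3/8}+\xi/(C_4\eps)\bigr)\xi^{-1/16}\le\xi^{1/4}.
\]
At that time $R$ is holomorphic in $c_3$, so $\ln\|R\|$ is subharmonic. Consider the Green potential
\[
\chi(c_3)=\frac1{|E|}\int_E\ln\Bigl|\frac{r^2-c_3x}{r(c_3-x)}\Bigr|\,dx .
\]
It is continuous on $|c_3|\le r$, harmonic off $E$, and zero on $|c_3|=r$. The integral of $-\ln|c_3-x|$ over a set of given measure is largest for an interval centered at a real $c_3$. Since $|E|\ge r^{-1/4}$, this gives
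\[
\chi\le\chi_*:=\ln(2r)+\ln(2\er/|E|)\le\tfrac54\ln r+C .
\]
For $|c_3|\le r^{1/4}=r_{j+1}$ we have $\chi\ge\frac34\ln r-C\ge\chi_*/2$.

The inequality
\[
\ln\|R\|\le\tfrac14(1+\chi/\chi_*)\ln\xi
\]
holds on $|c_3|=r$ and on $E$. By the maximum principle it holds on the whole disc. For $|c_3|\le r_{j+1}$ it gives $\|R\|\le\xi^{3/8}$, which proves the claim.

Taking $j=J$ and $c_3=0$, the solution exists up to time $t_1$. This contradicts the choice of $t_1$. Hence $|E|<\eps^\alpha$, and Theorem \ref{t3} is proved.\qed

\begin{remark}
a) If $Q$ is a power of $2$, and in the icosahedral case, one vector from each pair $\pm e$ forms a $\Z$-basis of $\Lambda$. Multiplying the $\uh_k$ by a character of $\Lambda$ is a symmetry of \eqref{sh}, and removes the phases of the $A_e(0)$. So there Theorem \ref{t3} only needs $c_2\ne0$ and $A_e(0)\ne0$ for all $e$.

b) Consider in particular pure 8-fold data with all amplitudes nonzero, and let $c_2\ne0$. By Theorems \ref{t1}(b) and \ref{t3}, the first time at which $\|u-\eps\Psi_1\|_\infty$ reaches $c\eps$ lies between two constant multiples of $\eps^{-3/2}\lne$. For $c_3\ge0$ this holds for all small $\eps$. By the Borel--Cantelli lemma, for almost every $c_3<0$ it holds for all small $\eps$ in any given geometric sequence.
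\end{remark}

\subsection{The Brusselator}
As an RD example we take
\[
\pa_tu=\Delta u+a-(b+1)u+u^2v,\qquad \pa_tv=(a/r)^2\Delta v+bu-u^2v,
\]
with $a,r>0$, where $r$ is called $R$ in \cite{UW19}. Assume $(1+r)^2<1+a^2$. At $b=(1+r)^2$, the symbol of the linearization at $(a,b/a)$ has negative trace and determinant $(a/r)^2(|k|^2-r)^2$. So \eqref{tur} holds after rescaling $x$. We have $\phi=(1,-r(1+r)/a^2)^T$, the vector $\psi$ is a multiple of $(1+r,r)^T$, and
\[
B(\phi,\phi)=\frac{1-r^2}{a}\,(1,-1)^T .
\]
Thus $q=0$ if and only if $r=1$. For $r=1$ the cubic AEs are valid up to $T_0/\eps^2$ on every quasi-lattice considered here. For $r\ne1$ their time of validity is as in Table \ref{tab}. In practice, output of {\tt ampsys} on a quasi-lattice should therefore be accompanied by a run on the hexagonal lattice, which supplies $q$.

\begin{remark}
The following points are not settled here.
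\begin{itemize}
\item Failure for pure data is proved only for \eqref{sh}, and for $c_3<0$ only outside an exceptional set. For RD systems we use the exponentially small perturbation \eqref{per}.
\item For the 10-fold and similar quasi-lattices we do not know (D1) with the exponent of (D2). So we have no matching lower bound on the time of validity.
\item Sets $K$ with exact quadratic resonances, such as the 12-fold one, are not covered. Neither are the Kuramoto--Sivashinsky and two length scale examples of \cite{UW19}.
\end{itemize}
Our results concern the initial value problem. They do not exclude steady quasipatterns close to equilibria of the AEs.
\end{remark}

\end{document}
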